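\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\SB}{\mathbf{S}\cdot\mathbf{B}}
\newcommand{\divE}{\nabla\cdot\mathbf{E}}
\newcommand{\MSbar}{\overline{\rm MS}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Bloch-Nordsieck cancellations beyond logarithms\\[1mm] to all orders}\\[1cm]
{\bf Abstract}
\end{center}

We study the inclusive decay of a charged particle of mass $m$ at finite gauge
boson mass $\lambda$, to all orders of perturbation theory. At fixed
short-distance masses the width contains neither logarithmic nor linear terms
in $\lambda$. This holds in the abelian theory and in an SU(2) theory whose
gluon mass comes from the Higgs mechanism. In the abelian theory with massive
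charges $\lambda^2\ln\lambda$ cancels to all orders as well, and we determine
the cubic term that survives. It contains a single logarithm, of relative size
$(2\alpha^2/3\pi)(\lambda/m)^3\ln(m/\lambda)$. The coefficient is independent of
the spin and of the decay mode and has no higher-order corrections. In the
non-abelian theory a term $\lambda^2\ln\lambda$ appears at two loops, and we
calculate it.

\newpage

In a theory with massless gauge bosons, only sufficiently inclusive
probabilities are finite. If the boson is given a small mass $\lambda$, the
logarithms of $\lambda$ disappear after a sum over final states, as Bloch and
Nordsieck (BN) found \cite{BN}, or in general after a further sum over
degenerate initial states \cite{KLN}. For QCD finiteness is not enough. Small
momenta lie outside the reach of perturbation theory, so the accuracy of a
prediction depends on how fast their contribution dies out. A measure of this
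infrared (IR) sensitivity is the first term, non-analytic in $\lambda^2$, that
survives in the inclusive rate.

The decay of a heavy particle is the simplest process with a charge in the
initial state. The operator product expansion (OPE) predicts that its width has
no correction of relative order $1/m$ \cite{OPE}, although the pole mass has one
\cite{pole}. Beneke, Braun and Zakharov \cite{BBZ} tested this at one loop for
the semileptonic decay into a massless quark. They found that $\ln\lambda$,
$\lambda$ and $\lambda^2\ln\lambda$ all cancel when the width is written in
terms of a short-distance mass, so that IR effects begin at the third power.
One loop does not probe the gluon self-coupling, and they left the non-abelian
theory as an open problem.

Part of the ground has been covered since. The cancellation of the linear term
was examined in the heavy quark effective theory for chains of fermion loops
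\cite{NS}, and the one-loop cubic term for a massless final quark was obtained
in Ref.~\cite{BBB}. Sinkovics, Akhoury and Zakharov \cite{SAZ} showed that the
linear terms cancel in the non-abelian integrands at two loops. They used no
regulator, and for higher orders they gave a physical argument. Neubert
\cite{Neu} showed that the kinetic energy of a heavy quark has a quadratic
ultraviolet divergence at two loops, although not at one loop \cite{MNS}. This
casts doubt on the cancellation of $\lambda^2\ln\lambda$ beyond the abelian
case. Recently Fontes, Horstmann, Melnikov and Tagliabue proposed the Higgs
mechanism as a gauge-invariant IR regulator. They computed the linear term of
the pole mass through two loops \cite{F1} and showed that linear terms cancel
to the same order in heavy quark pair production \cite{F2}.

In this Letter we remove the restriction to low orders and find the power at
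which the cancellations stop. We first show that the logarithmic and linear
terms are absent to all orders, in both the abelian and the non-abelian theory.
We then solve the soft dynamics of the abelian theory exactly to the accuracy
required. This gives the cancellation of $\lambda^2\ln\lambda$ and the cubic
term to all orders in $\alpha$, Eqs.~(\ref{abelian}) and (\ref{universal}).
Finally we calculate the non-abelian $\lambda^2\ln\lambda$ term at two loops,
Eqs.~(\ref{nonabelian}) and (\ref{total}). As is usual in all-order
factorization arguments, we take from the literature that non-analytic terms
originate at the pinch surfaces of the diagrams \cite{CN}, and that they are
generated by Taylor expansion in the associated momentum regions in dimensional
regularization \cite{regions}. Which regions occur is derived below. All
statements hold order by order in the coupling, and $O(\lambda^n)$ allows for
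powers of $\ln\lambda$.

We consider two theories, in both of which the gauge interactions conserve
parity. Theory (A) is abelian, with a photon of physical mass $\lambda$, and all
its charged particles are massive. The decaying particle $b$ has spin $s$,
gyromagnetic factor $g_M$ and charge $e$ at zero momentum transfer, with
$\alpha=e^2/4\pi$. Muon decay is an example. Theory (B) is the SU(2) model of
Ref.~\cite{F1}. It has $n_f$ massless quark doublets, a heavy Dirac doublet $b$,
and a scalar doublet with potential
$-\mu_\Phi^2\Phi^\dagger\Phi+\kappa(\Phi^\dagger\Phi)^2$. Here
$\alpha=g^2/4\pi$, $C_F=3/4$, $C_A=2$, and at tree level the three gluons have
$\lambda^2=g^2\langle\Phi^\dagger\Phi\rangle/2$. We count $\kappa$ as of order
$g^2$ and take $\mu_\Phi\to0$ at fixed couplings. The Higgs mass $M_H$ then
scales with $\lambda$, whereas in Ref.~\cite{F1} it was kept large.

In both theories $b$ carries a quantum number that makes it stable. This number
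is violated only by a local weak vertex, which is treated to lowest order. We
denote by $m$ the pole mass at $\lambda=0$. It is related to the $\MSbar$ mass
by a series that does not involve $\lambda$, so holding $m$ fixed is the same as
holding the short-distance mass fixed. The other quark and lepton masses are
treated likewise. We assume that the decay is not at a threshold: no collection
of particles other than a single $b$ or $\bar b$ has total mass exactly $m$.

Our observables are the rates
\begin{equation}\label{def}
\Gamma_w(\lambda)=\frac{1}{2M}\sum_X(2\pi)^4\delta^4(P-P_X)\,w\,
|A(b\to X)|^2 ,
\end{equation}
averaged over the spin of a $b$ at rest, where $M$ is the pole mass at finite
$\lambda$. The weight $w$ is any real, rotationally invariant polynomial in the
momenta of those leptons that leave the weak vertex and carry no gauge charge.
The choice $w=1$ gives the total width, and other choices give the moments of
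the lepton spectrum. We also need the rate $\gamma_w(\bp)$ at $\lambda=0$ for a
$b$ of momentum $\bp$, with the same function $w$. Written without an argument,
$\gamma_w$ and $\nabla^2\gamma_w$ refer to $\bp=0$. For the total width, time
dilation gives
\begin{equation}\label{dilation}
\gamma_1(\bp)=\frac{m\,\gamma_1}{\sqrt{m^2+\bp^2}}\,,\qquad
\nabla^2\gamma_1=-\frac{3\gamma_1}{m^2}\,.
\end{equation}
By the optical theorem $\Gamma_w=-2\,{\rm Im}\,\delta E$. Here $\delta E$ is the
energy shift of $b$ from the forward diagrams that contain the weak vertex and
its conjugate once each, with $w$ inserted in the numerator.

We begin with the pinch surfaces of these diagrams at $\lambda=0$. By the
Coleman-Norton theorem \cite{CN}, each of them describes a classical process.
Off-shell lines are contracted to points and lines of zero momentum are
disregarded. Every other line is a free particle of energy $E_i>0$ that moves
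between two such points with velocity $\bp_i/E_i$. The process starts and ends
with a $b$ at rest. Consider
\begin{equation}\label{virial}
G(t)=\sum_i\bp_i\cdot\mathbf{x}_i(t)\,,\qquad
\frac{dG}{dt}=\sum_i\frac{\bp_i^2}{E_i}\ge0\,,
\end{equation}
where the sum runs over the particles present at time $t$. The function $G$ is
continuous, because collisions occur at a point and conserve momentum. It
vanishes before the first collision and after the last one. Hence all the
$\bp_i$ are zero. In particular there is no collinear pinch, even if the final
quark is massless.

The particles present at any time are thus at rest, and their masses add up to
$m$. By assumption there is then only one of them. It cannot be a $\bar b$,
since the diagram lowers the $b$ number only once, so it is the $b$. Soft lines
carry no $b$ number, and therefore both weak vertices lie in the same contracted
subdiagram. If this subdiagram has only soft legs, it has no absorptive part.
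The only relevant pinch is a $b$ line at rest, dressed with soft quanta, on
which the whole decay has shrunk to a point.

Near this pinch the small denominators of time-ordered perturbation theory have
the form $\sum_j\omega_j+(\sum_j\bk_j)^2/2m+\ldots$, with
$\omega_j\ge|\bk_j|$. The recoil term is suppressed relative to the first term
by $O(k/m)$, whatever the directions of the $\bk_j$. It can be expanded
uniformly, so no potential or Glauber region arises. Each loop momentum is
either hard or of order $\lambda$.

The hard subdiagrams are expanded in the soft momenta and in the Lagrangian
parameter $\lambda^2$ or $\mu_\Phi^2$, of which they contain only integer
powers. They are vertices in a soft background field and add up to local
gauge-invariant operators. Those without weak vertices give the effective
Hamiltonian
\begin{equation}\label{ham}
H=m+H_0+\frac{\bPi^2}{2m}-\frac{g_Me}{2m}\,\SB+\ldots
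\end{equation}
Here $H_0$ describes a static charge coupled to the soft fields,
$\bPi=-i\mathbf{D}$, and $\mathbf{S}$ is the spin. In theory (B), $e\mathbf{B}$
stands for $gT^a\mathbf{B}^a$. Covariant time derivatives acting on the heavy
field have been removed by field redefinitions, which do not move the pole. The
subdiagram with the weak vertices adds a further local operator, whose
anti-hermitian part we write as $-\frac i2\hat\Gamma_w$, as in Ref.~\cite{BBL}.
To first order in this operator
\begin{equation}\label{expect}
\Gamma_w(\lambda)=\langle\hat\Gamma_w\rangle\,,
\end{equation}
where the bracket is the spin-averaged expectation value in the one-particle
eigenstate of $H$ at rest. An operator of dimension $n$, not counting the heavy
fields, contributes $O(\lambda^n)$. Each insertion of the $1/m$ terms in
Eq.~(\ref{ham}) costs one more power.

It remains to list the operators. Only rotational scalars of even parity have
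an expectation value. Spin is a spectator in $H_0$, so an operator with a spin
tensor of rank $j$ needs at least $j$ magnetic insertions. At dimension zero
there is the conserved $b$ number, whose expectation value is exactly one. At
dimension one there is nothing: $D_0$ has been removed, $\mathbf{S}\cdot\bPi$ is
odd under parity, and no gauge-invariant operator is linear in $\Phi$. The
spin-independent operators of dimension two are $\bPi^2$, together with
$\lambda^2$ in theory (A) and with $\Phi^\dagger\Phi$ and $\mu_\Phi^2$ in
theory (B). The coupling of the color of $b$ to $\Phi^\dagger T^a\Phi$ is
forbidden by the custodial SU(2) symmetry.

Two of the coefficients are known in advance. At $\lambda=0$ the soft loops are
scaleless, so the hard vertex with no soft legs equals $\gamma_w(\bp)$. Its
expansion in $\bp$ fixes the coefficients of $1$ and $\bPi^2$, which is the
reparametrization constraint of Ref.~\cite{LM}. We arrive at
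\begin{equation}\label{master}
\Gamma_w(\lambda)=\gamma_w+\frac16\nabla^2\gamma_w\,\langle\bPi^2\rangle+
\left\{\begin{array}{ll}
a_\lambda\lambda^2&\quad{\rm (A)}\\[1mm]
a_\Phi\langle\Phi^\dagger\Phi\rangle+a_\mu\mu_\Phi^2&\quad{\rm (B)}
\end{array}\right\}+O(\lambda^3)\,,
\end{equation}
with coefficients that do not depend on $\lambda$. The left side is finite, and
no soft contribution of order $\lambda^0$ is available to cancel a pole in
$\gamma_w$. Thus $\gamma_w$ is finite. So is $\gamma_w(\bp)$, since a boost only
changes the polynomial $w$.

Equation (\ref{master}) shows that $\Gamma_w(\lambda)-\gamma_w=O(\lambda^2)$ to
all orders in both theories, with no sum over degenerate initial states. The
eigenvalue of $H_0$ is linear in $\lambda$, but it is real and enters only
$M-m$. If $m$ is eliminated in favor of $M$, the total width into a massless
quark acquires the factor $1-5(M-m)/m$. With the one-loop value
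$M-m=-C_F\alpha\lambda/2$ this is the linear term found in Ref.~\cite{BBZ}.

In theory (A) we can go two powers further. To this accuracy the soft photon is
a free field. Its self-interactions start with $F^4$, and higher-derivative
kinetic terms can be removed by a field redefinition. The operators needed
through $\lambda^3$ are
\begin{equation}\label{ops}
\hat\Gamma_w=\gamma_w+a_\lambda\lambda^2+\frac16\nabla^2\gamma_w\,\bPi^2
+a_B\,e\,\SB+a_D\,e\divE+\ldots
\end{equation}
The only other spin-independent scalar of dimension three and even parity is
$\{\Pi_i,E_i\}$. It is proportional to $[H_0,\bPi^2]$ and does not contribute.
We need $\bPi^2$ and $\SB$ to first order in $1/m$, and $\divE$ in the static
limit.

We work in $d=3-2\epsilon$ space dimensions, where contact terms $\delta^d(0)$
vanish. Let $\omega^2=\bk^2+\lambda^2$, let $\sum$ denote
$\int d^dk/(2\pi)^d$ together with the sum over the $d$ polarizations, and put
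\begin{equation}
J=\int\frac{d^dk}{(2\pi)^d}\frac{1}{\omega^2}
=\frac{\Gamma(1-d/2)}{(4\pi)^{d/2}}\,\lambda^{d-2}\;\to\;-\frac{\lambda}{4\pi}\,.
\end{equation}
In coordinates attached to the particle \cite{LLP}, at zero total momentum,
\[
H_0=\sum\omega\,a^\dagger a+eA^0(0)\,,\qquad
\bPi=-\sum\bk\,a^\dagger a-e\mathbf{A}(0)\,,
\]
with $A^\mu(0)=\sum\varepsilon^\mu(a+a^\dagger)/\sqrt{2\omega}$. Only the
longitudinal mode, $\varepsilon_L^\mu=(|\bk|,\omega\hat\bk)/\lambda$, appears in
$A^0$. The shift $a_L=c_L-e|\bk|/(\lambda\omega\sqrt{2\omega})$, $a_T=c_T$,
diagonalizes $H_0$ exactly. It gives $H_0=\sum\omega\,c^\dagger c+e^2J/2$ and
\begin{equation}\label{Pi}
\bPi=-\sum\bk\,c^\dagger c-\sum\bu\,(c+c^\dagger)\,,\qquad
\bu_T=\frac{e\,\boldsymbol{\varepsilon}_T}{\sqrt{2\omega}}\,,\quad
\bu_L=\frac{\lambda}{\omega}\,\frac{e\,\hat\bk}{\sqrt{2\omega}}\,.
\end{equation}
In the vacuum $|0\rangle$ of the $c$ modes we therefore have
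\begin{equation}\label{zero}
\langle0|\bPi^2|0\rangle=\frac{e^2}{2}\int\frac{d^dk}{(2\pi)^d}
\left[\frac{d-1}{\omega}+\frac{\lambda^2}{\omega^3}\right]
=\frac{e^2}{2}\int\frac{d^dk}{(2\pi)^d}\,
\frac{\partial}{\partial k_i}\frac{k_i}{\omega}=0\,.
\end{equation}
This is exact in $e$ and valid for every $d$. The whole term of order
$\lambda^2$ in Eq.~(\ref{master}) is then $a_\lambda\lambda^2$, which must be
finite by itself. There is no $\lambda^2\ln\lambda$ at any order.

The cubic terms follow from the same solution. Since
$\langle0|A^0(0)|0\rangle=eJ$, Gauss' law $\divE=-\lambda^2A^0$ gives
\begin{equation}\label{darwin}
\rho\equiv\langle e\divE\rangle=-e^2\lambda^2J\;\to\;\alpha\lambda^3\,.
\end{equation}
The magnetic field contains only transverse modes and creates one photon. First
order perturbation theory in the magnetic term of Eq.~(\ref{ham}) yields
\begin{equation}\label{mag}
\langle e\,\SB\rangle=\frac{g_M}{m}\,\frac{s(s+1)}{3}\,e^2\!
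\int\frac{d^3k}{(2\pi)^3}\frac{\bk^2}{\omega^2}
=\frac{g_M\,s(s+1)}{3m}\,\alpha\lambda^3\,.
\end{equation}
Cross terms between $\bPi^2$ and $\SB$ vanish in the spin average.

By Eq.~(\ref{Pi}), $\bPi^2$ creates either one or two photons from
$|0\rangle$. Perturbation theory in the kinetic term thus gives
$\langle\bPi^2\rangle=-(N_1+N_2)/m$, where
\begin{equation}\label{N12}
N_1=\sum\frac{(\bk\cdot\bu)^2}{\omega}=-\frac d4\,\rho\,,\qquad
N_2=2\sum\sum\frac{(\bu\cdot\bu')^2}{\omega+\omega'}\,.
\end{equation}
To evaluate $N_2$, introduce $K(\tau)=\sum\bu^2e^{-\omega|\tau|}$. Rotational
invariance and Parseval's formula give
$N_2=(2/d)\int_0^\infty d\tau\,K^2=(1/d)\int\tilde K^2\,d\nu/2\pi$, with the
Fourier transform
\[
\tilde K(\nu)=e^2J\left[(d-1)f+\frac{1-f}{x^2}\right],\qquad
x=\frac\nu\lambda\,,\quad f=(1+x^2)^{1/2-\epsilon}\,.
\]
The square can be integrated term by term with the analytically continued
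formula
\[
\int_{-\infty}^\infty dx\,x^{-2n}(1+x^2)^a=
\frac{\Gamma(\frac12-n)\,\Gamma(n-\frac12-a)}{\Gamma(-a)}\,,
\]
because the singularities at $x=0$ cancel in the sum. The pure power vanishes,
and the terms with $f^2$ are $O(\epsilon)$. The two remaining terms,
$2(d-1)f/x^2-2f/x^4$, give
\begin{eqnarray}
N_2&=&\frac{\lambda\,e^4J^2}{2\pi d}\left[2(d-1)\,
\frac{\Gamma(-\frac12)\,\Gamma(\epsilon)}{\Gamma(-\frac12+\epsilon)}
+\frac43+O(\epsilon)\right]\nonumber\\
&=&\frac{2\alpha}{3\pi}\,\rho\left[\frac1\epsilon+\ln\frac{\mu^2}{\lambda^2}
+O(\epsilon)\right].\label{N2}
\end{eqnarray}
In the second line we used $e^2=4\pi\alpha\,(\mu^2e^{\gamma_E}/4\pi)^\epsilon$
and kept $\rho$ in $d$ dimensions.

The coefficients $g_M$ and $a_B$ have no poles, since $\mathbf{B}$ is a free
field and the static theory does not mix different spin structures. The pole in
Eq.~(\ref{N2}) is therefore cancelled by $a_D$, and its subtraction defines
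$a_D(\mu)$ in the $\MSbar$ scheme. Collecting Eqs.~(\ref{ops})--(\ref{N2}) at
$\mu=m$, we obtain
\begin{eqnarray}
\Gamma_w(\lambda)&=&\gamma_w+a_\lambda\lambda^2+\alpha\lambda^3\Bigg\{
\frac{\nabla^2\gamma_w}{6m}\left[\frac34-\frac{4\alpha}{3\pi}\ln\frac m\lambda
\right]\nonumber\\
&&\hspace{2.5cm}+\,\frac{g_M\,s(s+1)}{3m}\,a_B+a_D(m)\Bigg\}+O(\lambda^4)\,.
\label{abelian}
\end{eqnarray}
No expansion in $\alpha$ has been made in the soft matrix elements. All other
radiative corrections reside in the constants $\gamma_w$, $\nabla^2\gamma_w$,
$g_M$, $a_\lambda$, $a_B$ and $a_D(m)$. For the total width,
Eq.~(\ref{dilation}) turns this into
\begin{equation}\label{universal}
\frac{\Gamma_1(\lambda)}{\Gamma_1(0)}=1+c_2\,\frac{\lambda^2}{m^2}
+\frac{\lambda^3}{m^3}\left[\frac{2\alpha^2}{3\pi}\ln\frac m\lambda+c_3\right]
+O(\lambda^4)\,,
\end{equation}
with constants $c_2$ and $c_3$. The first logarithm of $\lambda$ in the width
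is thus the same for every spin and every decay mode. Its coefficient is exact,
and no higher power of the logarithm accompanies $\lambda^3$. Physically it is
the time dilation caused by the fluctuating velocity of the charge.

These results can be checked in two ways. First, the same matrix elements
determine the expansion of the pole mass, whose lower terms are used in lattice
QED with a massive photon \cite{Endres}. For spin $1/2$ the mass contains
$-N_2/(4m^2)-c_D\,\rho/(8m^2)$. With the known Darwin coefficient
$c_D=1+(8\alpha/3\pi)\ln(m/\mu)$ \cite{Manohar}, the dependence on $\mu$
cancels, as it should.

Second, consider $b\to q\ell\bar\nu$ at one loop, with $\alpha\to C_F\alpha$
and $r=m_q^2/m^2$. The tree-level coefficients are given by \cite{BBMU}
\[
\frac{\Gamma_1}{\Gamma_0}=z_0\left[1-\frac{\mu_\pi^2-\mu_G^2+\rho_D^3/m}{2m^2}
\right]-2(1-r)^4\,\frac{\mu_G^2-\rho_D^3/m}{m^2}+z_D\,\frac{\rho_D^3}{m^3}\,,
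\]
\[
z_0=1-8r+8r^3-r^4-12r^2\ln r\,,\qquad
z_D=8\ln r+\tfrac{34}{3}-\tfrac{32}{3}r-8r^2+\tfrac{32}{3}r^3-\tfrac{10}{3}r^4\,.
\]
Here $\Gamma_0=G_F^2|V_{qb}|^2m^5/192\pi^3$, and we have dropped the spin-orbit
term, which vanishes in our state. In units of $C_F\alpha\lambda^3$ our matrix
elements are $\mu_\pi^2=\langle\bPi^2\rangle=3/(4m)$,
$\mu_G^2=2\langle e\,\SB\rangle=1/m$ and $\rho_D^3=-\rho/2=-1/2$. The cubic term
is then $\Gamma_0\,C_F\alpha\,h\,\lambda^3/m^3$, with
\begin{equation}\label{h}
h=-\frac{199}{24}+\frac{43}{3}r-14r^2+\frac{29}{3}r^3-\frac{41}{24}r^4
-\left(4+\frac92r^2\right)\ln r\,.
\end{equation}
The term $-4\ln r$ comes from the loop of a slow final quark, which is the vacuum
polarization at gluon momentum $(0,\bk)$. For a massless quark $\ln m_q^2$ is
replaced by $\ln\bk^2-5/3$. In the integral $\int d^dk\,\bk^2/\omega^2$ that
gives $\rho$, a factor $\ln\bk^2$ integrates to $\ln\lambda^2$. Hence $h$
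becomes $-4\ln(\lambda^2/m^2)-13/8$. This agrees with Eq.~(3.9) of
Ref.~\cite{BBB}, which was obtained from the full one-loop diagrams.

We now return to theory (B), where Eq.~(\ref{zero}) does not hold. We compute
the static value of $\langle\bPi^2\rangle$ by the virial method of
Ref.~\cite{Neu}, in the following Euclidean form. Let $D_\mu=\partial_\mu-igA_\mu$,
so that $gF_{i0}=d\Pi_i/d\tau$ along a static Wilson line, and let
$K(\tau)=\langle\bPi(\tau)\cdot\bPi(0)\rangle$. Tilt the half-line $\tau>0$ from
the direction $v=(1,\mathbf{0})$ to $v'=(1,\boldsymbol{\delta})$. To first order
this inserts $i\delta_j\int_0^\infty d\tau\,\tau\,gF_{j0}(\tau)$. The field at
the cusp is therefore
\begin{equation}\label{cusp}
\langle gF_{i0}(0)\rangle=-\frac{i\delta_i}{d}\int_0^\infty d\tau\,\tau K''(\tau)
=-\frac{i\delta_i}{d}\,\langle\bPi^2\rangle\,.
\end{equation}

An antisymmetric tensor cannot be formed from one vector. The part of a diagram
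that is connected to $F_{\mu\nu}$ by soft lines must thus be attached to both
half-lines. In particular a single propagator does not contribute, however it
is dressed. In an abelian theory with massless charged fermions, which is the
setting of Ref.~\cite{BBZ}, Eq.~(\ref{master}) still applies, with $\lambda$ the
$\MSbar$ mass at the scale $m$. By Furry's theorem the first contribution to
Eq.~(\ref{cusp}) is then light-by-light scattering, at order $\alpha^4$. In that
theory $\lambda^2\ln\lambda$ cancels through three loops, and to all orders if
multi-photon fermion loops are omitted.

In theory (B) we use the 't~Hooft-Feynman gauge, with gluon propagator
$\delta_{\mu\nu}/(k^2+\lambda^2)$. The scalars do not couple to the Wilson line,
and only two diagrams remain at order $g^4$. In one, the commutator term of
$F_{\mu\nu}$ sends a gluon to each half-line. In the other, the linear term is
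joined to both half-lines by the three-gluon vertex. Using
$f^{abc}T^aT^bT^c=\frac i2C_FC_A$, their sum is
\begin{equation}\label{two}
\langle gF_{i0}\rangle=\frac i2\,g^4C_FC_A\left[\delta_i\,\frac{J^2}{4}
+\int_{k,l}\frac{q_iU_0-q_0U_i}{(k\cdot v'+i0)(l\cdot v-i0)\,P_kP_lP_q}\right].
\end{equation}
Here $\int_{k,l}$ runs over two $(d+1)$-dimensional momenta, $q=-k-l$,
$P_k=k^2+\lambda^2$, and
\[
U_\nu=v'_\nu\,(q-k)\cdot v+(v\cdot v')\,(k-l)_\nu+v_\nu\,(l-q)\cdot v'\,.
\]
To first order in $\boldsymbol{\delta}$ the integral equals $\delta_iY$, where
\[
Y=\int_{k,l}\frac{1}{k_0l_0\,P_kP_lP_q}\left[\frac{\bq\cdot(\bl-\bq)}{d}
-q_0(q_0-k_0)+\frac{q_0\,\bk\cdot(\bk-\bl)}{d\,k_0}\right],
\]
and the denominators are understood as $k_0+i0$ and $l_0-i0$. Expressing the
spatial products through the $P$'s, we find
\begin{eqnarray}
2d\,Y&=&\int_{k,l}\frac{1}{P_kP_lP_q}\Bigg\{
\frac{6\lambda^2-2(P_k+P_l+P_q)}{k_0l_0}+\frac{P_q-P_l-3k^2}{k_0^2}\nonumber\\
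&&\hspace{3cm}-\,2(d-1)\left[3+\frac{2k_0}{l_0}+\frac{l_0}{k_0}\right]\Bigg\}\,.
\label{Y}
\end{eqnarray}

The second and third terms cancel. To see this, let
$I'=\int_{k,l}1/(P_kP_lP_q)$. In the second term $P_q-P_l$ drops out by the
symmetry $l\leftrightarrow q$. The average over the directions of $k$ replaces
$1/(k_0+i0)^2$ by $-(d-1)/k^2$, which leaves $3(d-1)I'$. In the third term the
permutation symmetry replaces both $k_0/l_0$ and $l_0/k_0$ by $-1/2$, which
leaves $-3(d-1)I'$.

In the first term, $1/(k_0l_0)$ is the integral over one of the six orderings of
three points on the time axis. The rest of the integrand is symmetric in $k$,
$l$ and $q$, so all six orderings contribute equally. Their sum sets
$k_0=l_0=0$. Hence $2d\,Y=\lambda^2I-J^2$, where $I$ is the equal-mass sunset
integral in $d$ dimensions \cite{FKRS},
\[
I=\frac{1}{16\pi^2}\left[\frac{1}{4\epsilon}+\ln\frac{\mu}{3\lambda}+\frac12\right].
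\]
Equations (\ref{cusp}) and (\ref{two}) now give
\begin{eqnarray}
\langle\bPi^2\rangle&=&-\frac{g^4C_FC_A}{4}\left[\lambda^2I+
\left(\frac d2-1\right)J^2\right]\nonumber\\
&=&-\frac{\alpha^2C_FC_A}{4}\,\lambda^2\left[\frac{1}{4\epsilon}
+\ln\frac{\mu}{3\lambda}+1\right].\label{kin}
\end{eqnarray}
The result is independent of $M_H$ and $n_f$, and its pole is absorbed by the
other terms of Eq.~(\ref{master}). At $\lambda=0$ our integrand reproduces the
quadratic divergence found by Neubert \cite{remark}.

The coefficients $a_\Phi$ and $a_\mu$ start at order $\alpha^2$, and at $\mu=m$
they contain no large logarithm. The vacuum value of $\Phi^\dagger\Phi$ is of
order $\lambda^2/\alpha$. Its distortion by the heavy quark is of order
$\alpha\lambda^2$ and first affects the rate at three loops. Through two loops we
thus need only the vacuum condensate
$\bar\lambda^2=g^2\langle0|\Phi^\dagger\Phi|0\rangle/2$, renormalized at
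$\mu=m$. With $\alpha=\alpha(m)$,
\begin{equation}\label{nonabelian}
\Gamma_w(\lambda)=\gamma_w+b_w\,\alpha\bar\lambda^2+\alpha^2\lambda^2
\left[b'_w-\frac{C_FC_A}{24}\,\nabla^2\gamma_w\,\ln\frac m\lambda\right]
+O(\alpha^3\lambda^2,\lambda^3)\,.
\end{equation}
Here $b_w$ is the one-loop coefficient of $\alpha\lambda^2$, and $b'_w$ is a
constant at fixed $M_H/\lambda$. The condensate is a property of the regulator
and would also appear in $e^+e^-$ annihilation. The explicit logarithm is due to
the colored initial state. In the total width its relative size is
$(\alpha^2C_FC_A/8)(\lambda^2/m^2)\ln(m/\lambda)$.

One may ask whether this logarithm is cancelled by the one hidden in
$\bar\lambda^2$. The standard one-loop renormalization group equations
\cite{FJSE} read
\[
16\pi^2\frac{dg^2}{d\ln\mu}=-\frac{43-4n_f}{3}\,g^4\,,\qquad
16\pi^2\frac{d\,\Phi^\dagger\Phi}{d\ln\mu}=
\left(\frac92g^2-12\kappa\right)\Phi^\dagger\Phi+4\mu_\Phi^2\,.
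\]
With the tree relations $\mu_\Phi^2=2\kappa\langle\Phi^\dagger\Phi\rangle$ and
$8\kappa=g^2M_H^2/\lambda^2$, they give to logarithmic accuracy
\[
\bar\lambda^2=\lambda^2\left[1-\frac{\alpha}{4\pi}\,\beta\,\ln\frac m\lambda\right],
\qquad\beta=\frac{59}{6}-\frac{4n_f}{3}+\frac{M_H^2}{2\lambda^2}\,.
\]
For the semileptonic decay into a massless quark, Eq.~(3.9) of Ref.~\cite{BBB}
supplies $b_1=-(C_F/\pi)(27/4+4\pi^2/3)\,\Gamma_0/m^2$. The complete two-loop
$\lambda^2\ln\lambda$ term of this width is therefore
\begin{equation}\label{total}
\frac{\delta\Gamma_1}{\Gamma_0}=C_F\left(\frac\alpha\pi\right)^2
\left[\frac{\pi^2}{8}\,C_A+\left(\frac{27}{16}+\frac{\pi^2}{3}\right)\beta\right]
\frac{\lambda^2}{m^2}\ln\frac m\lambda\,.
\end{equation}
For $n_f\le7$ the bracket is positive for every Higgs mass, so there is no
cancellation.

In summary, the extended BN cancellation of Ref.~\cite{BBZ} has two parts with
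different ranges of validity. The absence of logarithmic and linear terms holds
to all orders in both theories. It rests on the fact that the only pinch is a
heavy line at rest, on which the decay acts as a local operator. The suppression
by three powers holds to all orders in the abelian theory with massive charges,
where Eq.~(\ref{universal}) shows that it cannot be improved. In the non-abelian
theory it fails at two loops, through an operator that the OPE already contains.
Our results concern the width and the moments of the lepton spectrum, and they
are not claimed pointwise near its end point. They also concern fixed orders of
perturbation theory. The relation between terms non-analytic in $\lambda^2$ and
renormalons was derived in Ref.~\cite{BBZ} for chains of fermion loops, and we
have not assumed that it extends to the complete series of QCD.

\end{document}
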